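\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\di}{\operatorname{\underline{dens}}}
\newcommand{\ds}{\operatorname{\overline{dens}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\nt}[2]{\mathcal N_T(#1,#2)}
\newcommand{\pss}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Irregularly visiting orbits: a short proof]{A short construction of frequently hypercyclic vectors with irregularly visiting orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Grivaux: operators satisfying a strong form of the Frequent Hypercyclicity Criterion have a frequently hypercyclic vector whose set of return times to a prescribed open half-space has no density. The orbit of our vector follows periodic orbits during the time intervals $[2\cdot4^k,3\cdot4^k)$, and avoids the half-space during every other such interval. For the same vector, the return set to any bounded non-empty open set has no density either.
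\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a real or complex separable Banach space $X$. For $x\in X$ and $U\subseteq X$, write $\nt{x}{U}=\{n\ge1\,;\,T^nx\in U\}$. The lower and upper densities of a set $D\subseteq\N$ are
\[
\di D=\liminf_{N\to\infty}\frac{\#(D\cap[1,N])}{N},\qquad
\ds D=\limsup_{N\to\infty}\frac{\#(D\cap[1,N])}{N},
\]
and $D$ \emph{has a density} if they coincide. Following Bayart and Grivaux \cite{BG}, one calls $x$ \emph{frequently hypercyclic} for $T$ if $\di\nt{x}{U}>0$ for all non-empty open sets $U$. Such a vector has an \emph{irregularly visiting orbit} if one of these return sets fails to have a density. The books \cite{BM} and \cite{GEP} give the general background.

\medskip
Frequently hypercyclic vectors usually come either from a series construction, as in the Frequent Hypercyclicity Criterion \cite{BG,BoGE}, or from Birkhoff's ergodic theorem. In the second case, the return sets to the members of a countable basis of the topology do have densities, and this raised the question of whether irregularly visiting orbits exist. Puig \cite{P} obtained a gap between the density and the upper Banach density for a large class of open sets. Grivaux \cite[Theorem 1.2]{G} then settled the question by proving the theorem below.

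A vector $x_0$ is \emph{bicyclic} for $T$ if it is the term of index $0$ in a sequence $(x_n)_{n\in\Z}$ which spans a dense subspace of $X$ and satisfies $Tx_n=x_{n+1}$ for all $n$. We fix such a sequence and denote $x_n$ by $T^nx_0$; the operator $T$ need not be invertible.

\begin{theorem}[Grivaux]\label{main}
Let $T$ be a bounded operator on a separable Banach space $X$, and let $x_0\in X$. Assume that:
\begin{enumerate}
\item[(a)] $x_0$ is bicyclic for $T$;
\item[(b)] $\sum_{n\in\Z}T^{-n}x_0$ converges unconditionally;
\item[(c)] for some non-zero $x_0^*\in X^*$ and some finite set $F\subseteq\Z$, one has $\pss{x_0^*}{T^nx_0}=0$ whenever $n\notin F$.
\end{enumerate}
Put $U_0=\{y\in X\,;\,\re\pss{x_0^*}{y}>0\}$. Then $T$ has a frequently hypercyclic vector $x$ such that
\[
\di\nt{x}{U_0}<\ds\nt{x}{U_0}.
\]
\end{theorem}

The theorem covers, for instance, the multiples $\omega B$, $|\omega|>1$, of the backward shift on $\ell_p(\N)$, $1\le p<\infty$, or on $c_0(\N)$; see \cite{G} for further examples.

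\medskip
The proof in \cite{G} constructs a family of sets of integers subject to five conditions of separation and distribution. It expresses the counting function of $\nt{x}{U_0}$ as a series over this family, and evaluates the limit of the normalized series along two subsequences. Our purpose is to give a proof which needs neither this family nor these limits. It rests on two observations.

First, \emph{a set of positive lower density which misses $[2N,3N)$ for infinitely many $N$ has no density}. So the visits to $U_0$ never have to be counted: it is enough to suspend them from time to time. Second, if the coefficients of $x$ are periodic on a whole block $[4^k,4^{k+1})$, then the orbit of $x$ follows a periodic orbit during the middle third of that block. One estimate (Lemma \ref{shadow}) expresses this, and no spacing conditions inside the blocks are needed. We fill the even blocks with periodic sequences and leave the odd ones empty. The only outside fact we use is the bounded multiplier property of unconditionally convergent series. In particular, the Frequent Hypercyclicity Criterion is not invoked.

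\medskip
Several ingredients have been used before. The tail bounds $\varepsilon_k$ below and the way in which (c) is applied are taken from \cite{G}, whose construction also leaves some geometric blocks empty. Distributing geometric intervals among disjoint arithmetic progressions of exponents, so as to get sets of positive lower density, is a device of Bayart and Ruzsa \cite[Section 6]{BR}; see also \cite{CEMM}. Our periodic vectors are those of the usual proof that the Frequent Hypercyclicity Criterion implies chaos \cite{BoGE}, and periodic points are used to build frequently hypercyclic vectors in \cite{GMM}. Finally, producing oscillating averages by following different periodic orbits in turn is a classical idea for systems with the specification property \cite{Si}.

Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{remarks}, which is not needed for the proof, records some further properties of the same vector. Throughout, intervals are intervals of integers.

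\section{Proof of Theorem \ref{main}}\label{proof}

Put $e_j=T^{-j}x_0$, so that $Te_j=e_{j-1}$ for $j\in\Z$. By (b) and the bounded multiplier property, the series
\[
\pi(w)=\sum_{j\in\Z}w(j)\,e_j
\]
converges unconditionally for every bounded scalar sequence $w$, and the finite numbers
\[
\varepsilon_k=\sup\bigl\{\|\pi(w)\|\,;\,\|w\|_\infty\le1,\ w(j)=0\text{ for }|j|<4^{k-1}\bigr\},\qquad k\ge1,
\]
decrease to $0$. Since $T^n\pi(w)=\pi(w(\cdot+n))$, we have for all $n\ge0$ and $k\ge1$
\begin{equation}\label{tail}
\|T^n\pi(w)\|\le\varepsilon_k\|w\|_\infty\quad\text{if $w(j)=0$ for $|j-n|<4^{k-1}$.}
\end{equation}

Let $(w_s)_{s\ge1}$ enumerate the periodic sequences on $\Z$ with values in $\Q$ (in $\Q+i\Q$ if $X$ is complex), and let $p_s=\pi(w_s)$. If $q$ is a period of $w_s$, then $T^qp_s=p_s$. Moreover, \emph{the vectors $p_s$ are dense in $X$}. Indeed, let $a$ be a finitely supported sequence with such rational values. For odd $q$, let $a_q$ be the $q$-periodic sequence which agrees with $a$ for $|j|<q/2$. Then $\pi(a_q)\to\pi(a)$ as $q\to\infty$ by \eqref{tail} with $n=0$, and the vectors $\pi(a)$ are dense by (a).

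\medskip
For $k\ge1$, consider the block $I_k=[4^k,4^{k+1})$ and its middle third $J_k=[2\cdot4^k,3\cdot4^k)$. If $n\in J_k$, then
\begin{equation}\label{far}
|j-n|\ge4^k\ \text{ for }j\notin I_k,\qquad
|j-n|\ge4^{l-1}\ \text{ for }j\in I_l,\ l\ne k.
\end{equation}
The second inequality follows from the first if $l<k$, and from $n<3\cdot4^{l-1}$ if $l>k$.

For each $s\ge1$, choose a positive odd multiple $k_s$ of $2^s$ so large that $\varepsilon_{k_s}\|w_s\|_\infty\le2^{-s}$, and set
\[
K_s=\{k_s+2^{s+1}m\,;\,m\ge0\},\qquad A_s=\bigcup_{k\in K_s}I_k.
\]
All elements of $K_s$ are odd multiples of $2^s$. Hence the sets $K_s$ are pairwise disjoint and contain no odd integer. Our vector is
\begin{equation}\label{defx}
x=\sum_{s\ge1}\pi(\mathbf 1_{A_s}w_s).
\end{equation}
Since $\min A_s=4^{k_s}$, the term of index $s$ has norm at most $2^{-s}$ by \eqref{tail}, so the series converges.

\begin{lemma}\label{shadow}
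There is a sequence $\delta_k\to0$ such that
\[
\|T^nx-T^np_s\|\le\delta_k\quad\text{for all $s\ge1$, $k\in K_s$ and $n\in J_k$.}
\]
\end{lemma}

\begin{proof}
Write $x-p_s=\sum_{t\ge1}\pi(v_t)$, where $v_s=-\mathbf 1_{\Z\setminus A_s}w_s$ and $v_t=\mathbf 1_{A_t}w_t$ for $t\ne s$. Each $v_t$ vanishes on $I_k$, so \eqref{tail} and \eqref{far} give
\[
\|T^n\pi(v_t)\|\le\varepsilon_k\|w_t\|_\infty.
\]
We also have $\|T^n\pi(v_t)\|\le\varepsilon_{k_t}\|w_t\|_\infty\le2^{-t}$. For $t=s$ this holds because $k\ge k_s$. For $t\ne s$ it follows again from \eqref{tail} and \eqref{far}, because $v_t$ is supported on blocks $I_l$ with $l\ne k$ and $l\ge k_t$. We may therefore take
\[
\delta_k=\sum_{t\ge1}\min\bigl(\varepsilon_k\|w_t\|_\infty,\,2^{-t}\bigr),
\]
which tends to $0$ by dominated convergence.
\end{proof}

\noindent\emph{The vector $x$ is frequently hypercyclic.}
Let $U$ be a non-empty open set. Pick $s$ with $p_s\in U$, and a period $q$ of $w_s$. By Lemma \ref{shadow}, if $k\in K_s$ is large enough, then $T^nx\in U$ for every multiple $n$ of $q$ in $J_k$. There are at least $4^k/q-1$ such multiples. Given a large integer $N$, take the largest $k\in K_s$ with $4^{k+1}\le N$. Then $J_k\subseteq[1,N]$ and $N<4^{k+1+2^{s+1}}$, so that
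\[
\di\nt{x}{U}\ge q^{-1}\,4^{-1-2^{s+1}}>0.
\]

\medskip
\noindent\emph{The set $D=\nt{x}{U_0}$ has no density.}
Let $k$ be odd and so large that $F\subseteq(-4^k,4^k)$, and let $n\in J_k$. No set $A_s$ meets $I_k$, so \eqref{far} shows that $n-j\notin F$ for all $j\in\bigcup_sA_s$. By (c),
\[
\pss{x_0^*}{T^nx}=\sum_{s\ge1}\sum_{j\in A_s}w_s(j)\,\pss{x_0^*}{T^{n-j}x_0}=0.
\]
Thus $D\cap J_k=\varnothing$, that is,
\[
\frac{\#(D\cap[1,3\cdot4^k))}{3\cdot4^k}=\frac23\cdot\frac{\#(D\cap[1,2\cdot4^k))}{2\cdot4^k}.
\]
Letting $k\to\infty$ through odd values, we get $\di D\le\frac23\ds D$. Now $U_0$ is open and non-empty, so $\di D>0$ by the previous step. Hence $\di D<\ds D$, and Theorem \ref{main} is proved.\qed

\section{Further remarks and open questions}\label{remarks}

If a set $B\subseteq\N$ has density $\beta$, then
\begin{equation}\label{local}
4^{-k}\,\#(B\cap J_k)\longrightarrow\beta\quad\text{as }k\to\infty.
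\end{equation}
Since $\nt{x}{U_0}$ misses infinitely many of the intervals $J_k$, it does not even contain a set with a positive density. This gives a positive answer to \cite[Question 3.3]{G}. It does not decide the related question of Shkarin \cite{Sh}, which asks whether every frequently hypercyclic operator has \emph{some} vector whose return sets to non-empty open sets all contain a set with a positive density.

\medskip
Assumption (c) played no role in the construction of $x$, in Lemma \ref{shadow}, or in the proof of frequent hypercyclicity. Part (i) of the next proposition answers \cite[Question 3.1]{G} for bounded open sets, and in particular for balls. Part (ii) shows that (c) can be removed from Theorem \ref{main}.

\begin{proposition}
Assume that $X\ne\{0\}$ and that \emph{(a)} and \emph{(b)} hold. Let $x$ be the frequently hypercyclic vector \eqref{defx}. Then $\nt{x}{U}$ has no density in each of the following cases:
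\begin{enumerate}
\item[(i)] $U$ is a bounded non-empty open set;
\item[(ii)] $U=\{y\in X\,;\,\re\pss{x^*}{y}>0\}$ for some non-zero $x^*\in X^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take $p_s\ne0$. Being periodic, its orbit is finite and avoids $0$. For a large integer $m$, the orbit of $mp_s$ therefore stays at distance at least $1$ from $U$. Now $mp_s=p_t$ for some $t$, so Lemma \ref{shadow} shows that $\nt{x}{U}$ misses $J_k$ for all large $k\in K_t$. By \eqref{local} its density could only be $0$, whereas its lower density is positive.

(ii) We saw in Section \ref{proof} that the vectors $p_s$ with an odd period are dense. Choose one, with odd period $q$, such that the $q$-periodic sequence $\varphi(n)=\re\pss{x^*}{T^np_s}$ satisfies $\varphi(0)\ne0$. The polynomials $P_n(\lambda)=\sum_{i=0}^{q-1}\varphi(n+i)\lambda^i$, $0\le n<q$, are all non-zero, so some positive integer $m$ is a root of none of them. The vector $z=\sum_{i=0}^{q-1}m^iT^ip_s$ satisfies $T^qz=z$ and $\re\pss{x^*}{T^nz}=P_n(m)\ne0$ for $0\le n<q$. Also, $z=p_t$ and $-z=p_{t'}$ for some $t$ and $t'$.

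Let $r$ be the number of $n\in[0,q)$ such that $P_n(m)>0$. The finite orbits of $z$ and $-z$ avoid the boundary of $U$. By Lemma \ref{shadow}, the proportion $4^{-k}\,\#(\nt{x}{U}\cap J_k)$ thus tends to $r/q$ along $K_t$ and to $1-r/q$ along $K_{t'}$. These limits differ because $q$ is odd, and \eqref{local} concludes the proof.
\end{proof}

Our argument depends on a rich supply of periodic orbits, and we do not know whether the half-space can be prescribed without it.

\begin{question}
Let $T$ be any frequently hypercyclic operator on $X$, and let $x^*\in X^*$ be non-zero. Must $T$ have a frequently hypercyclic vector whose return set to $\{y\in X\,;\,\re\pss{x^*}{y}>0\}$ has no density?
\end{question}

\begin{thebibliography}{99}

\bibitem{BG} F. Bayart and S. Grivaux, \emph{Frequently hypercyclic operators}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5083--5117.

\bibitem{BM} F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators}, Cambridge Tracts in Mathematics 179, Cambridge University Press, 2009.

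\bibitem{BR} F. Bayart and I. Z. Ruzsa, \emph{Difference sets and frequently hypercyclic weighted shifts}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 691--709; arXiv:1305.2325.

\bibitem{BoGE} A. Bonilla and K.-G. Grosse-Erdmann, \emph{Frequently hypercyclic operators and vectors}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 383--404.

\bibitem{CEMM} S. Charpentier, R. Ernst, M. Mestiri and A. Mouze, \emph{Common frequent hypercyclicity}, arXiv:2008.13393.

\bibitem{G} S. Grivaux, \emph{Frequently hypercyclic operators with irregularly visiting orbits}, arXiv:1710.07901.

\bibitem{GMM} S. Grivaux, \'E. Matheron and Q. Menet, \emph{Linear dynamical systems on Hilbert spaces: typical properties and explicit examples}, Mem. Amer. Math. Soc. \textbf{269} (2021); arXiv:1703.01854.

\bibitem{GEP} K.-G. Grosse-Erdmann and A. Peris, \emph{Linear chaos}, Universitext, Springer, 2011.

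\bibitem{P} Y. Puig, \emph{Frequent hypercyclicity and piecewise syndetic recurrence sets}, arXiv:1703.09172.

\bibitem{Sh} S. Shkarin, \emph{On the spectrum of frequently hypercyclic operators}, Proc. Amer. Math. Soc. \textbf{137} (2009), 123--134.

\bibitem{Si} K. Sigmund, \emph{On dynamical systems with the specification property}, Trans. Amer. Math. Soc. \textbf{190} (1974), 285--299.

\end{thebibliography}

\end{document}
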